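\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newcommand\ex{\mathrm{ex}}
\newcommand\ar{\mathrm{ar}}
\newcommand\cH{\mathcal H}
\newcommand\cP{\mathcal P}
\newcommand\Be{\textup{Berge-}}

\title{On the anti-Ramsey numbers of Berge paths and Berge cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The anti-Ramsey number of Berge-$F$ is the largest number of colors that can appear on the complete $r$-uniform hypergraph with $n$ vertices without creating a rainbow Berge copy of $F$. Gu, Li and Shi bounded this number for paths and cycles. For long paths their bounds differ by a factor exponential in $r$. We determine it exactly for the path on $k\ge 2r+3$ vertices, for every $n\ge k$ if $r\ge4$ and for every $n\ge 10k$ if $r=3$. This is the Berge analogue of a conjecture of Erd\H{o}s, Simonovits and S\'os. We also determine it up to an additive constant for all shorter paths, and exactly for all cycles when $n$ is large.

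The main proof adapts to colorings a method of Zhao, Gerbner and Zhou, which combines red-blue graphs with the Kelmans operation.
\end{abstract}

\section{Introduction}

Throughout, $r\ge3$, an \emph{$r$-graph} is an $r$-uniform hypergraph, and $K_n^r$ is the complete $r$-graph on $n$ vertices. The path $P_k$ and the cycle $C_k$ have $k$ vertices. We obtain a \emph{Berge-$F$} from a copy of a graph $F$ by extending its edges to distinct $r$-sets. The vertices of that copy are the \emph{defining vertices}. The Tur\'an number $\ex_r(n,\Be F)$ is the largest size of an $n$-vertex $r$-graph without a Berge-$F$.

A hypergraph with colored hyperedges is \emph{rainbow} if no color is repeated. The \emph{anti-Ramsey number} $\ar_r(n,\Be F)$ is the largest number of colors in a coloring of $K_n^r$ without a rainbow Berge-$F$. For graphs we write $\ar(n,F)$.

We begin with graphs. Erd\H{o}s, Simonovits and S\'os \cite{ESS} introduced anti-Ramsey numbers and conjectured their values for cycles and paths. Montellano-Ballesteros and Neumann-Lara \cite{MN} settled the case of cycles. The conjecture for paths was verified for large $n$ by Simonovits and S\'os \cite{SS}, and in full by Yuan.

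\begin{thm}[Yuan \cite{Y}]
Let $n\ge k\ge5$ and $t=\lfloor (k-3)/2\rfloor$. Then
\[\ar(n,P_k)=\max\left\{\binom{k-2}2,\ \binom{\lfloor k/2\rfloor}2+t(n-\lfloor k/2\rfloor)\right\}+1.\]
\end{thm}

For hypergraphs, the Tur\'an number of Berge paths is known exactly \cite{CGHMZ,GLSZ}. We only need its leading term.

\begin{thm}[Gy\H{o}ri, Katona, Lemons \cite{GKL}; Davoodi, Gy\H{o}ri, Methuku, Tompkins \cite{DGMT}]\label{turan}
We have $\ex_r(n,\Be P_k)=c_kn+O(1)$, where $c_2=0$, $c_3=\frac1r$, $c_k=\frac{k-2}{r+1}$ for $4\le k\le r+1$, and $c_k=\frac1{k-1}\binom{k-1}r$ for $k\ge r+2$.
\end{thm}

Zhao, Gerbner and Zhou \cite{ZGZ} solved the corresponding problem for connected $r$-graphs when $k\ge2r+2$ and $n$ is large.

Much less is known about colorings. Gu, Li and Shi \cite{GLS} found the anti-Ramsey numbers of linear and loose paths for large $n$, but obtained only bounds for Berge paths. For $k\ge 2r+3$, their lower bound is about $\frac{2n}k\binom{k/2}r$ and their upper bound is about $\frac n{k-2}\binom{k-2}r$. To our knowledge, these bounds have not been improved. Our main result gives the exact value.

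\begin{thm}\label{long}
Let $k\ge2r+3$ and $t=\lfloor (k-3)/2\rfloor$. Suppose that $r\ge4$ and $n\ge k$, or that $r=3$ and $n\ge10k$. Then
\[\ar_r(n,\Be P_k)=\max\left\{\binom{k-2}r,\ \binom{\lfloor k/2\rfloor}r+\binom t{r-1}(n-\lfloor k/2\rfloor)\right\}+1.\]
\end{thm}

Let us describe the colorings. Let $\cP_k^-$ be the family of graphs obtained by deleting one edge from $P_k$. These are the unions of two disjoint paths with $k$ vertices in total, where a single vertex counts as a path. If an $r$-graph contains no Berge copy of a member of $\cP_k^-$, we give its hyperedges distinct colors and use one more color on all other $r$-sets. This creates no rainbow Berge-$P_k$.

Put $W(n,u,a)=K_a\vee[(n-u+a)K_1\cup K_{u-2a}]$. For $0\le a\le t$, two disjoint paths in $W(n,k-2,a)$ cover at most $k-1$ vertices. The $r$-cliques of this graph for $a=0$ and $a=t$ give the two terms in Theorem \ref{long}.

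For $r\ge5$, the formula fails when $k=2r+2$ and $n$ is large. Indeed, take $K^r_{k-5}$ and put each further vertex into one hyperedge, together with $r-1$ vertices of this clique. The further vertices can only be ends of Berge paths, so two paths cover at most $k-1$ vertices. There are $n-(2r-3)+\binom{2r-3}r>n$ hyperedges, while the second term in the formula equals $n$.

For shorter paths we obtain the following.

\begin{thm}\label{short}
For fixed $5\le k\le 2r+2$ we have $\ar_r(n,\Be P_k)=\gamma n+O(1)$, where
\[\gamma=\max\left\{\frac{\lfloor (k-3)/2\rfloor}{r+1},\ \frac1{r-k+5}\right\}\ \text{ if }k\le r+3,\qquad \gamma=1\ \text{ if }k\ge r+4.\]
\end{thm}

For Berge cycles and $r\ge4$, Gu, Li and Shi \cite{GLS} gave bounds that differ by less than $k$. We show that their lower bound is the truth, also for $r=3$.

\begin{thm}\label{cycle}
For all $r,k\ge3$ and sufficiently large $n$,
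\[\ar_r(n,\Be C_k)=\ex_r(n,\Be P_k)+1.\]
\end{thm}

The proof of Theorem \ref{long} rests on the idea of \cite{ZGZ}: pass to a red-blue graph, maximize its weight over all two-colorings, and bound this parameter by a theorem of Ai, Lei, Ning and Shi \cite{ALNS}. The obstacle in \cite{ZGZ} was that the graph need not be connected. Here we discard a few colors, after which we may add a vertex adjacent to all others. To recover the discarded colors, we control three parameters simultaneously and obtain a stability statement.

Section \ref{pre} sets up this reduction. Theorems \ref{long}, \ref{short} and \ref{cycle} are proved in Sections \ref{slong}, \ref{sshort} and \ref{scycle}, respectively.

\section{Preliminaries}\label{pre}

Fix a coloring of $K_n^r$. A pair $xy$ \emph{sees} a color if some hyperedge of that color contains $x$ and $y$. Let $L(xy)$ be the set of colors it sees. A graph on the same vertices is \emph{rainbow} if its edges can be given distinct colors, each edge receiving a color that it sees. Thus a rainbow Berge-$F$ exists exactly when some copy of $F$ is rainbow.

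If two pairs cannot be given distinct colors, then both see just one color, and it is the same one. A \emph{representing hypergraph} for a set of colors consists of one hyperedge of each of these colors.

The device of placing two pairs in one hyperedge, used in the next lemma, goes back to the treatment of Berge cycles in \cite{GLS}.

\begin{lemma}\label{free}
Let $n\ge\max\{k,r\}$ and suppose that there is no rainbow $P_k$. Then there is a set $Z$ of at most $z$ colors such that every pair sees a color of $Z$, where $z=k-2$ if $r\ge4$ and $z=\binom{k-1}2$ if $r=3$. Consequently, no member of $\cP_k^-$ is rainbow with colors outside $Z$.
\end{lemma}

\begin{proof}
Let $v$ be an end of a longest rainbow path $P$. Every hyperedge containing $v$ and a vertex outside $P$ has one of the at most $k-2$ colors of $P$.

If $r\ge4$, these colors suffice: fix $x\notin V(P)$ and extend any given pair to a hyperedge containing $v$ and $x$. If $r=3$, add the colors of the at most $\binom{k-2}2$ triples inside $V(P)$ that contain $v$. Then $Z$ contains every color at $v$, and every pair lies in a triple with $v$.

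Finally, the missing edge of a member of $\cP_k^-$ can be given a color of $Z$.
\end{proof}

For a graph whose edges are red or blue, let $g_r$ be the number of blue edges plus the number of red copies of $K_r$. Let $g^*(G)$ be the maximum of $g_r$ over all red-blue colorings of $G$. The next lemma is due to F\"uredi, Kostochka and Luo \cite{FKL} and to Gerbner, Methuku and Palmer \cite{GMP}. See \cite{ZGZ} for this formulation.

\begin{lemma}\label{rb}
For every $r$-graph $\cH$ there is a graph $G$ on $V(\cH)$ such that $e(\cH)\le g^*(G)$ and the edges of $G$ extend to distinct hyperedges of $\cH$.
\end{lemma}

The \emph{Kelmans operation} produces $G[x\to y]$ from $G$ by replacing $xv$ with $yv$ for every neighbor $v\ne y$ of $x$ that is not adjacent to $y$. Note that $G[x\to y]\cong G[y\to x]$.

Call a graph parameter $p$ \emph{monotone} if $p(G)\le p(G')$ whenever $G'$ contains a copy of $G$ or $G'=G[x\to y]$. Such parameters are weakly feasible in the terminology of \cite{ALNS}.

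\begin{thm}[Ai, Lei, Ning and Shi \cite{ALNS}]\label{alns}
Let $n\ge\ell\ge4$ and let $p$ be monotone. For every connected $P_\ell$-free graph $G$ on $n$ vertices, there is $1\le a\le\lfloor \ell/2\rfloor-1$ with $p(G)\le p(W(n,\ell-1,a))$.
\end{thm}

The number of edges is monotone. The key observation of \cite{ZGZ} is that $g^*$ is monotone as well: one performs the operation on the whole graph and on its red subgraph at the same time.

Let $G'=G[x\to y]$ and $S\subseteq V(G)$. If $S$ contains exactly one of $x,y$, put $S'=(S\setminus\{x\})\cup\{y\}$, and otherwise put $S'=S$. Then
\begin{equation}\label{sub}
G'[S']\text{ contains a copy of }G[S]\text{ or equals }G[S][x\to y].
\end{equation}
Hence $g^*_s(G):=\max\{g^*(G[S]):|S|\le s\}$ is monotone for every $s$.

\begin{lemma}\label{dom}
Let $n\ge k\ge5$, let $G$ be a $\cP_k^-$-free graph on $n$ vertices, and let $p_1,\dots,p_j$ be monotone. Then there is a single $0\le a\le\lfloor(k-3)/2\rfloor$ such that $p_i(G)\le p_i(W(n,k-2,a))$ for all $i$.
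\end{lemma}

\begin{proof}
Let $\Phi(\Gamma)=1$ if $\Gamma$ has a vertex $v$ with $p_i(\Gamma[N(v)])\ge p_i(G)$ for all $i$, and let $\Phi(\Gamma)=0$ otherwise. We check that passing to $\Gamma[x\to y]$ does not decrease $\Phi$. If $v\notin\{x,y\}$, apply \eqref{sub} to $S=N(v)$, noting that $S'$ is the new neighborhood of $v$. If $v=y$, no vertex or edge of $\Gamma[N(v)]$ is lost. The case $v=x$ is symmetric. So $\Phi$ is monotone.

The graph $G\vee K_1$ is connected and $P_{k+1}$-free, and $\Phi(G\vee K_1)=1$. By Theorem \ref{alns}, $\Phi(W(n+1,k,a+1))=1$ for some $a$ in the stated range. Every neighborhood in this graph induces a subgraph of $W(n,k-2,a)$.
\end{proof}

We also need the structure of graphs with large minimum degree and no long path. Both cases of the following theorem are restated in \cite{CZ}.

\begin{thm}[Ali and Staton \cite{AS}; Nikiforov and Yuan \cite{NY}]\label{mindeg}
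Let $h\ge2$ and $\ell\in\{2h+2,2h+3\}$. Let $\Gamma$ be a connected $P_\ell$-free graph with at least $\ell$ vertices and minimum degree at least $h$. Then one of the following holds.
\begin{itemize}
\item[(i)] $\Gamma\subseteq W(|V(\Gamma)|,\ell-1,h)$.
\item[(ii)] $\Gamma\subseteq K_1\vee(K_{\ell-h-2}\cup jK_h)$ for some $j$.
\item[(iii)] $\Gamma$ consists of two disjoint graphs of the form $K_1\vee jK_h$ and an edge joining their centers.
\end{itemize}
\end{thm}

Finally, put $w(d)=\max\{d,\binom d{r-1}\}$ and $\kappa=\binom r2-1$. A vertex of degree $d$ with $i$ blue edges contributes at most $i+\binom{d-i}{r-1}\le w(d)$ to $g_r$, by convexity. So adding a vertex of degree $d$ increases $g^*$ by at most $w(d)$. The ratio $w(d)/d$ is nondecreasing, and
\begin{equation}\label{ramp}
g^*(K_s)\le\sum_{d<s}w(d)\le\binom sr+\kappa .
\end{equation}

\section{Anti-Ramsey number of long Berge paths}\label{slong}

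In this section $r,k,n,t$ are as in Theorem \ref{long}, and $z$ is as in Lemma \ref{free}. Put
\[u=k-2,\quad N=n-u,\quad \sigma=\binom t{r-1},\quad A=\binom ur,\quad B=\binom{u-t}r+(N+t)\sigma.\]
Then $t\ge r$, $u\in\{2t+1,2t+2\}$ and $w(t)=\sigma$. We must show that $\ar_r(n,\Be P_k)\le\max\{A,B\}+1$. We start with the stability statement.

\begin{lemma}\label{stab}
Let $G$ be a $\cP_k^-$-free graph on $n$ vertices with $g^*(G)\ge\max\{A,B\}+2-z$. Then $G$ contains $K_u$ or $K_{t,t+13}$.
\end{lemma}

\begin{proof}
Suppose it contains neither. Delete vertices of minimum degree one at a time, and list them in the reverse order. If the $i$th vertex has $d_i$ earlier neighbors, then $d_1=0$ and $d_{i+1}\le d_i+1$.

Let $a$ be given by Lemma \ref{dom} for the three parameters $e$, $g^*$ and $g^*_{u+12}$. For each value of $a$ we prove an inequality
\begin{equation}\label{main}
g^*(G)\le\lambda B+(1-\lambda)A+\kappa-\Delta\qquad\text{with }0\le\lambda\le1-1/t.
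\end{equation}

\smallskip\noindent\textbf{Case 1.} $a=0$.

Here $e(G)\le\binom u2$, so a subgraph of minimum degree at least $u-1$ would be $K_u$. Thus $\mu:=\max d_i\le u-2$, and we may assume $\mu\ge1$. Each of $0,1,\dots,\mu$ occurs among the $d_i$. The other $d_i$ have sum at most $(\mu+1)+\dots+(u-1)$, and they satisfy $w(d_i)\le d_iw(\mu)/\mu$. Therefore
\[g^*(G)\le\sum_{d\le u-2}w(d)+\frac{u-1}{u-2}\,w(u-2)\le\binom{u-1}r+\kappa+\frac{u-1}{r-1}\binom{u-3}{r-2}.\]
This is \eqref{main} with $\lambda=0$ and $\Delta=\Delta_1:=\frac{u-1}{r-1}\binom{u-3}{r-3}$.

\smallskip\noindent\textbf{Case 2.} $1\le a\le t-1$.

Put $\lambda=a/t$, so that $w(a)\le\lambda\sigma$. By \eqref{ramp},
\[g^*(G)\le g^*(W(n,u,a))\le\binom{u-a}r+\kappa+\lambda(N+t)\sigma.\]
On $\{0,\dots,t\}$, the second differences of $a\mapsto\binom{u-a}r$ are at least $\binom{t+1}{r-2}$. Hence
\[\binom{u-a}r\le(1-\lambda)\binom ur+\lambda\binom{u-t}r-\frac{a(t-a)}2\binom{t+1}{r-2}.\]
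So \eqref{main} holds with $\Delta=\Delta_2:=\frac{t-1}2\binom{t+1}{r-2}$.

\smallskip\noindent\textbf{Case 3.} $a=t$.

We claim that
\begin{equation}\label{three}
g^*(G)\le\binom{u-t}r+\kappa+(t+12)\sigma+(N-12)(1-1/t)\sigma .
\end{equation}
For $N\le12$ this follows from $g^*(G)\le g^*(W(n,u,t))\le B+\kappa$, so let $N>12$.

Let $T$ be the largest vertex set inducing minimum degree at least $t$. It is an initial segment of our order, possibly empty. Each later vertex contributes at most $w(t-1)\le(1-1/t)\sigma$. If $|T|\le u+12$, then \eqref{three} follows from
\[g^*_{u+12}(G)\le g^*_{u+12}(W(n,u,t))\le\binom{u-t}r+\kappa+(t+12)\sigma.\]

Otherwise, apply Theorem \ref{mindeg} to $G[T]\vee K_1$ with $h=t+1$ and $\ell=k+1$. Outcome (iii) has no vertex adjacent to all others, so it is impossible. Outcome (i) gives $G[T]\subseteq W(|T|,u,t)$, and then the minimum degree forces a $K_{t,t+13}$.

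In outcome (ii), the largest component of $G[T]$ has between $t+1$ and $u-t$ vertices. Every other component has $t+1$ vertices and contributes at most $\sigma/t$ per edge, hence at most $\sigma/2$ per vertex. So
\[g^*(G)\le\binom{u-t}r+\kappa+(n-t-1)(1-1/t)\sigma.\]
This implies \eqref{three}, because $n-t-1\le(N-12)+(t+13)$.

The right side of \eqref{three} equals $B+\kappa-(N-12)\sigma/t$. Let $E=A-\binom{u-t}r-t\sigma$, so that $N\sigma=B-A+E$. We obtain \eqref{main} with $\lambda=1-1/t$ and $\Delta=\Delta_3:=(E-12\sigma)/t$. By Vandermonde's identity,
\begin{equation}\label{E}
E\ge\sum_{i=1}^t\left[\binom{t+i}{r-1}-\binom t{r-1}\right]\ge\binom{t+1}2\binom t{r-2}+\binom{t+1}3\binom t{r-3}.
\end{equation}

\smallskip
It remains to see that \eqref{main} contradicts the hypothesis. First let $r\ge4$. Since $z+\kappa-2<t(t+3)/2$, it suffices to show that each $\Delta_i$ is at least $t(t+3)/2$.
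\begin{itemize}
\item We have $\Delta_1\ge4t(t-1)/3$. For $r=4$ this is immediate, and for $r\ge5$ we even have $\Delta_1\ge2\binom{2t-2}2$. This suffices since $t\ge4$.
\item We have $\Delta_2\ge\frac{t-1}2\binom{t+1}2$, which also suffices since $t\ge4$.
\item We have $12\sigma\le4(t-2)\binom t{r-2}\le\binom{t+1}2\binom t{r-2}$. So \eqref{E} gives $\Delta_3\ge\binom{t+1}3$, which suffices for $t\ge5$. If $t=r=4$, then $E\ge105$ and $\Delta_3>14$.
\end{itemize}

Now let $r=3$, so that $\kappa=2$ and $N\ge9k$. Each $\Delta_i$ is at least $-12\sigma/t$. Moreover, $A\le\binom{2t+2}3\le8k\sigma/3$, and hence $B-A-12\sigma\ge(N-4k)\sigma\ge5k\sigma$. As $\sigma/t=(t-1)/2\ge k/10$, inequality \eqref{main} gives $g^*(G)\le B+2-k^2/2<B+2-z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
The lower bound was given in the introduction. Suppose that a coloring without a rainbow $P_k$ uses at least $\max\{A,B\}+2$ colors. Take $Z$ from Lemma \ref{free}, and apply Lemma \ref{rb} to a representing hypergraph for the colors outside $Z$. The resulting graph $G$ is rainbow with colors outside $Z$, and we fix these colors on its edges. In particular, $G$ is $\cP_k^-$-free and Lemma \ref{stab} applies.

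\smallskip\noindent\textbf{Case 1.} $G$ contains a clique $T$ of order $u$.

Let $v\in T$, and let $x,y\notin T$ be distinct. Suppose that $vx$ and $xy$ can be given distinct colors. After deleting the at most two edges with these colors, $T$ still has a Hamiltonian path starting at $v$, so we obtain a rainbow $P_k$.

Hence $L(vx)=L(xy)$ is a single color for all such $v,x,y$. It follows that all hyperedges not contained in $T$ have the same color. There are then at most $A+1$ colors, a contradiction.

\smallskip\noindent\textbf{Case 2.} $G$ contains a complete bipartite graph with parts $X$ and $Y$, where $|X|=t$ and $|Y|=t+13$.

Let $O$ be the set of vertices outside $X$. The number of hyperedges with at most one vertex in $O$ is $B_0=\binom tr+(n-t)\sigma$. We have $B=B_0$ for odd $k$, and $B=B_0+\binom t{r-2}$ for even $k$.

We will extend several rainbow graphs, each with at most five edges and at most six vertices in $Y$. An edge between $X$ and $Y$ is \emph{blocked} if its color is used on the graph being extended. At least $t$ vertices of $Y$ lie outside that graph and on no blocked edge. We call them \emph{fillers}. By alternating between $X$ and the fillers, we obtain a rainbow $P_k$ from either of the following.
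\begin{itemize}
\item[(a)] A rainbow path in $O$ on $k-2t$ vertices, with an end in $Y$ that has an unblocked edge to $X$.
\item[(b)] Two disjoint paths in $O$ with $k-2t+1$ vertices in total, together with edges joining an end of each to two different vertices of $X$, such that all these edges have distinct colors.
\end{itemize}

\smallskip\noindent\textbf{Subcase 2.1.} $k=2t+3$.

Take two disjoint pairs in $O$ that both meet $Y$. If they can be given distinct colors, then at most two edges are blocked, and $t\ge3$ gives (b). Hence all pairs in $O$ that meet $Y$ see the same single color $\alpha$.

If some pair $xx'$ in $O$ sees another color, then a path $x'xy$ with $y\in Y$ gives (a). So there are at most $B_0+1$ colors, a contradiction.

\smallskip\noindent\textbf{Subcase 2.2.} $k=2t+4$.

Fix eight disjoint pairs in $Y$.

\begin{clm}
No three of these pairs can be given distinct colors.
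\end{clm}
\begin{proof}[Proof of Claim]
Otherwise, name them $e_1,e_2,e_3$ so that $e_2$ meets at most one of the at most three blocked edges. Orient the three pairs at random, and order $X$ at random as $x_1,\dots,x_t$. Consider the $k$-vertex path that visits $e_1,x_1,e_2,x_2,\dots,x_t,e_3$, with a filler between $x_i$ and $x_{i+1}$ for each $i\ge2$.

A blocked edge at $e_1$ or $e_3$ is used with probability $1/(2t)$, and one at $e_2$ with probability $1/t$. The expected number of blocked edges on the path is at most $2/t<1$. So some choice gives a rainbow $P_k$.
\end{proof}

By K\"onig's theorem, the bipartite graph between the eight pairs and the colors they see has a vertex cover of size at most two. Consequently, either four of the pairs see exactly the same two colors $\alpha,\beta$, or three of them see only the same color $\alpha$.

Consider the first alternative, and suppose that a pair $xx'$ in $O$ sees a third color. Two of the four pairs, say $y_1y_1'$ and $y_2y_2'$, avoid $x$ and $x'$. A hyperedge containing $x,y_1,y_1'$ has color $\alpha$ or $\beta$, say $\alpha$. Use $\alpha$ to join $x$ to $y_1$ or $y_1'$, and use $\beta$ on $y_2y_2'$. Each of the two pairs has unblocked edges to at least $t-1\ge2$ vertices of $X$, so we obtain (b). Hence no third color is seen in $O$, and there are at most $B_0+2\le B+1$ colors, a contradiction.

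In the second alternative, let $Y_0$ consist of the six vertices of the three pairs. Every pair that meets $Y_0$ lies in a hyperedge together with one of the three pairs, so it sees $\alpha$. Let $\cH$ be a representing hypergraph for the colors other than $\alpha$. The \emph{trace} of a hyperedge $e\in\cH$ is $e\cap O$, and it is \emph{large} if it has at least two vertices.

\begin{clm}\label{traces}
If two hyperedges of $\cH$ have intersecting large traces, then these traces are equal and have size two. Moreover, at most one large trace meets more than one hyperedge of $\cH$.
\end{clm}
\begin{proof}[Proof of Claim]
If the first statement fails, the two hyperedges give a rainbow path on three vertices in $O$. At least three vertices of $Y_0$ are off this path, and at most three edges are blocked by its colors and $\alpha$. So we can extend the path, using $\alpha$, to a vertex of $Y_0$ that has an unblocked edge. This gives (a).

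Now let $e\in\cH$ have a large trace $S$, and let $f\ne e$ meet $S$. Either the trace of $f$ is a single vertex, or $e$ and $f$ have the same trace of size two. In the first case $|f\cap X|\ge2$, and in the second $|(e\cup f)\cap X|\ge2$. Either way, there are at least two vertices $v\in X$ for which $e$ and $f$ give a rainbow path $vxx'$ with $x,x'\in S$.

Two such traces are disjoint and use different hyperedges, so they yield two disjoint paths of this form. Extend one of them from $x'$ to an unused vertex of $Y_0$, using $\alpha$. This gives (b).
\end{proof}

A large trace that meets only one hyperedge accounts for that hyperedge alone, and its vertices lie in no hyperedge with a one-vertex trace. The one exceptional large trace in Claim \ref{traces}, if it exists, is the trace of at most $\binom t{r-2}$ hyperedges. Hence $e(\cH)\le B_0+\binom t{r-2}=B$. There are at most $B+1$ colors, and this final contradiction proves the theorem.
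\end{proof}

\section{Anti-Ramsey number of short Berge paths}\label{sshort}

In this section we prove Theorem \ref{short}. Put $m=k-3$. Two Berge paths are \emph{disjoint} if they share no defining vertex and no hyperedge. An $r$-graph contains no Berge copy of a member of $\cP_k^-$ exactly when any two disjoint Berge paths in it have at most $m$ hyperedges in total. Call such an $r$-graph \emph{admissible}.

By Lemma \ref{free} and the coloring described in the introduction, it suffices to show that the largest admissible $r$-graphs have $\gamma n+O(1)$ hyperedges.

For the lower bound, one construction consists of disjoint $(r+1)$-sets with $\lfloor m/2\rfloor$ hyperedges in each. The other is a sunflower whose kernel has size $\min\{m-2,r-1\}$. It is admissible because consecutive hyperedges of a Berge path must share a defining vertex in the kernel.

For the upper bound we use a standard property of graphs without long paths (compare \cite{NO}).

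\begin{lemma}\label{copies}
Every sufficiently large admissible $r$-graph contains disjoint nonempty vertex sets $U_1,\dots,U_{2k+r}$ and a further set $X$ with $|X|\le2k$, possibly empty, with the following properties.
\begin{itemize}
\item[(i)] The hyperedges meeting $U_i$ lie in $U_i\cup X$ and cover $X$. Their intersections with $U_i$ form a connected hypergraph on $U_i$.
\item[(ii)] These $2k+r$ systems of hyperedges are isomorphic, by maps that fix every vertex of $X$.
\end{itemize}
\end{lemma}

\begin{proof}
The incidence graph has no path on $2k$ nodes. Take a depth-first search forest of it and add a common root. This tree has height at most $2k$. Let $f_0=1$, and choose each $f_{i+1}$ much larger than $f_i$.

Take a node of least height $i$ whose subtree has more than $f_i$ nodes. It has many children, each with a subtree of at most $f_{i-1}$ nodes. These subtrees are components of the incidence graph with the chosen node and its ancestors removed. By the pigeonhole principle, $2k+r$ of them are isomorphic, in a way that respects node types and adjacencies to the removed nodes.

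They are not adjacent to removed hyperedges, since those have only $r$ neighbors. Each contains a vertex, since hyperedges are not repeated. Let the $U_i$ be their vertex sets, and let $X$ be the set of removed vertices adjacent to them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{short}]
Let $M$ be large, and suppose that some admissible $\cH$ has more than $\gamma|V(\cH)|+M$ hyperedges. Choose it with the fewest vertices. Then
\begin{equation}\label{hall}
\text{every nonempty vertex set $S$ meets more than $\gamma|S|$ hyperedges.}
\end{equation}
As $M$ is large, Lemma \ref{copies} applies. We call the vertices of $X$ \emph{hubs} and the sets $U_i$ \emph{copies}, and we write $U=U_1$.

\smallskip\noindent\textbf{Case 1.} $r+4\le k\le2r+2$.

We find two disjoint Berge paths with at least $2r+2$ defining vertices in total, which is a contradiction.

Suppose first that two hyperedges $f,g$ meet $U$ in the same single vertex $x$. Their union contains at least $r$ hubs. Since $|f\setminus g|=|g\setminus f|$, we can list these hubs so that any two consecutive ones can be assigned to $f$ and $g$, one to each. Inserting copies of $x$ between them and at both ends gives a Berge path with at least $2r+1$ vertices. One more vertex serves as the second path. So assume that there are no such $f,g$.

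By \eqref{hall} and Hall's theorem, for any hyperedge $f$ we can choose distinct hyperedges $e_x\ne f$ with $x\in e_x$ for all vertices $x$ of a given copy. We build each of the two paths greedily, as follows.

Start at a vertex $x_0$ of a new copy, fix a hyperedge $f_0\ni x_0$, and choose the $e_x$ to avoid $f_0$. From the current vertex $x$, move along $e_x$ to an unused vertex, preferring one in the same copy. On reaching a hub, enter a new copy through a hyperedge $f$ containing that hub, and choose the $e_x$ there to avoid $f$. Stop at a vertex $x$ for which all vertices of $e_x$ are used.

Suppose that the path contains $j$ hubs and that $j_0$ hubs were used by an earlier path. Then the last copy contains at least $r-j-j_0$ vertices of the path, and each of the $j$ earlier copies contains at least one. So the path has at least $r+j-j_0$ vertices. We improve this bound by one.
\begin{itemize}
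\item If $f_0$ has an unused vertex, prepend it. If this vertex is a hub, then $j$ increases by one, and we also prepend a vertex of a new copy.
\item If all vertices of $f_0$ are used and $j=0$, then the at least $r+1$ vertices of $f_0\cup e_x$ lie on the path or among the $j_0$ earlier hubs.
\item If all vertices of $f_0$ are used and $j\ge1$, then the first copy contains at least two vertices of the path. Otherwise both $f_0$ and $e_{x_0}$ would meet it only in $x_0$.
\end{itemize}
Thus if the first path uses $j_1$ hubs, it has at least $r+1+j_1$ vertices, and the second has at least $r+1-j_1$.

\smallskip\noindent\textbf{Case 2.} $5\le k\le r+3$.

Here $2\le m\le r$. Let $x_0e_1x_1\dots e_\tau x_\tau$ be a longest Berge path with all defining vertices in $U$. Using two copies, we see that $2\tau\le m$. We study the ends of this path in the spirit of \cite{GLSZ}.

If $\tau=0$, then $|U|=1$ and a hyperedge meeting $U$ has $r-1$ hubs. Splitting these hubs into two nonempty groups, and using copies of this hyperedge, gives two disjoint Berge paths with $r+1>m$ hyperedges in total. So $\tau\ge1$.

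Suppose that each of $b\ge1$ hubs starts a Berge path with $\ell$ hyperedges whose other defining vertices are in $U$. Link these hubs through different copies, attach such a path at both ends, and take the longest path in one more copy. This shows that
\begin{equation}\label{legs}
m\ge2\ell+(b-1)+\tau .
\end{equation}

Call a vertex \emph{terminal} if it is an end of a Berge path with defining vertices in $U$ and with hyperedges $e_1,\dots,e_\tau$ in some order. A terminal vertex lies in no other hyperedge $f$. Indeed, by maximality $f\cap U$ would consist of defining vertices of that path, so $f$ would contain $b\ge r-\tau-1\ge1$ hubs. Then \eqref{legs} with $\ell=\tau+1$ would give $m\ge r+2\tau$. So if $S$ is the set of terminal vertices, \eqref{hall} yields
\begin{equation}\label{ratio}
\tau/|S|>\gamma .
\end{equation}

If $\tau=1$, then $S=e_1\cap U$. The number of hubs in $e_1$ is at most $m-2$ by \eqref{legs}. Hence $|S|\ge r-m+2$, contradicting \eqref{ratio}.

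Let $\tau\ge2$. Let $S_1$ and $S_2$ be obtained from $e_1\cap U$ and $e_\tau\cap U$, respectively, by removing $x_1,\dots,x_{\tau-1}$. If $S_1\cap S_2=\emptyset$, let $b$ be the number of hubs in $e_1\cup e_\tau$. Otherwise $e_1,\dots,e_\tau$ form a Berge cycle with defining vertices in $U$, and we let $b$ be the number of hubs in $e_1\cup\dots\cup e_\tau$. In both cases each of these hubs starts a path with $\tau$ hyperedges. So $b=0$ or $m\ge3\tau+b-1$, and in particular $r-b\ge2\tau$.

We claim that $|S|\ge r+1-b$. In the first case $S_1\cup S_2\subseteq S$, so $|S|\ge2(r-b-\tau+1)\ge r+1-b$. In the second case each $e_i$ has a vertex in $U$ that is not a defining vertex of the cycle. We can start at any such vertex and go around the cycle, ending at either defining vertex assigned to $e_i$. So every vertex of $U\cap(e_1\cup\dots\cup e_\tau)$ is terminal, and there are at least $r+1-b$ of them.

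If $b=0$, then $\tau/|S|\le\lfloor m/2\rfloor/(r+1)$. If $b\ge1$, then $6\le3\tau\le m\le r$, and
\[\frac\tau{|S|}\le\frac\tau{r-m+3\tau}\le\frac m{3r}\le\frac{\lfloor m/2\rfloor}{r+1}.\]
Both conclusions contradict \eqref{ratio}.
\end{proof}

\section{Anti-Ramsey number of Berge cycles}\label{scycle}

\begin{proof}[Proof of Theorem \ref{cycle}]
For the lower bound, give distinct colors to the hyperedges of an extremal Berge-$P_k$-free $r$-graph, and use one more color on the remaining $r$-sets.

Suppose now that a coloring with at least $\ex_r(n,\Be P_k)+2$ colors has no rainbow $C_k$. Then the two ends of a rainbow $P_k$ see only colors used on that path.

There is no rainbow path on $k^2$ vertices. Otherwise, cut it into $k$ disjoint paths on $k$ vertices, with ends $x_i,x_i'$. A hyperedge containing $x_i,x_i',x_{i+1}$ has a color of the $i$th path, with indices taken modulo $k$. So $x_1\dots x_k$ is a rainbow cycle.

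Put $M=k^2+\binom{k^2}{r-1}$. Call a vertex \emph{poor} if the hyperedges containing it carry at most $M$ colors.

\begin{clm}\label{poor}
For every color $\alpha$, there are a poor vertex $v$ and a vertex $v'\ne v$ with $\alpha\notin L(vv')$.
\end{clm}
\begin{proof}[Proof of Claim]
Take a longest rainbow path avoiding $\alpha$. It has at least $k$ vertices, since there are more than $\ex_r(n,\Be P_k)$ other colors. Let $v$ be an end. A hyperedge containing $v$ lies inside the vertex set of the path, or has color $\alpha$, or has a color of the path. So $v$ is poor. Let $v'$ be the $k$th vertex of the path, counted from $v$.
\end{proof}

Fix a poor vertex $x$. By Theorem \ref{turan}, the difference $\ex_r(n,\Be P_k)-\ex_r(n,\Be P_{k-1})$ tends to infinity. So we can greedily find $M^2+1$ rainbow paths $Q_i$ on $k-1$ vertices, with pairwise disjoint color sets that avoid the colors at $x$. In particular, $x\notin V(Q_i)$.

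Let $y_i,y_i'$ be the ends of $Q_i$. As there is no rainbow $C_k$, the pairs $xy_i$ and $xy_i'$ see the same single color $\alpha_i$. Some color $\alpha$ equals $\alpha_i$ for at least $M+1$ indices $i$.

Take $v,v'$ from Claim \ref{poor} for this $\alpha$. One of these $M+1$ paths $Q_i$ also avoids the colors at $v$, so $vy_i$ sees a single color as well. A hyperedge containing $x,v,y_i$ shows that this color is $\alpha$. Then a hyperedge containing $v,v',y_i$ has color $\alpha$, contradicting $\alpha\notin L(vv')$.
\end{proof}

\section{Concluding remarks}

For $k\le4$, Lemma \ref{free} shows that $\ar_r(n,\Be P_k)$ is bounded. Together with Theorems \ref{long} and \ref{short}, this determines the anti-Ramsey number of every Berge path up to an additive constant. For $k\ge2r+3$ and large $n$, the exact value is one more than the connected Tur\'an number of Berge-$P_{k-1}$ found in \cite{ZGZ}.

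Three questions remain open. We do not know whether Theorem \ref{long} holds for $r=3$ and $k\le n<10k$. Our argument fails there because Lemma \ref{free} discards quadratically many colors when $r=3$. We have not determined the additive constant in Theorem \ref{short}. Finally, we do not know the smallest $n$ from which Theorem \ref{cycle} holds.

\end{document}
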